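\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\EM}{\mathrel{E^M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Souslin}{{\mathcal A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Counting measures and the complexity of strong types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strong types, Borel cardinality, Keisler measures}
\subjclass[2020]{03C45, 03E15, 28C15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krupi\'nski, Pillay and Rzepecki on bounded, invariant equivalence relations on the realizations of a complete type over $\emptyset$. In a countable theory, such a relation is smooth exactly when it is type-definable. In any theory, if it is analytic, then it is relatively definable or has at least $2^{\aleph_0}$ classes. We prove both results, and the trichotomy which follows from them, in their original generality.

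Earlier proofs construct a compact, Hausdorff group covering the Lascar Galois group. Ours uses a limit of finite counting measures, the pigeonhole principle, and classical facts of measure theory.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the descriptive set theory of strong types, and its purpose is to show that the basic theorem of the subject has an elementary proof.

The quotient by a bounded, type-definable equivalence relation is a compact, Hausdorff space. If the relation is only invariant, the topology on the quotient may be trivial, and one measures its complexity by the number of classes or by Borel cardinality. Newelski \cite{Ne} proved that a bounded $F_\sigma$ relation on a complete type is type-definable or has at least $2^{\aleph_0}$ classes. It was conjectured in \cite{KPS}, and proved in \cite{KMS}, that the relation of having the same Lascar strong type can be smooth only when it is type-definable. This was extended to a class of $F_\sigma$ relations in \cite{KM} and \cite{KR16}.

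The general case was settled by Krupi\'nski, Pillay and Rzepecki \cite{KPR}. Their result has three parts: the equivalence of smoothness and type-definability, a lower bound on the number of classes in an arbitrary language, and a trichotomy combining the two. These are Theorem 4.1, Theorem 5.1 and Corollary 6.1 of \cite{KPR} (whose introduction counts as Section 0), and they appear below as Theorem~\ref{thm:smooth}, Theorem~\ref{thm:classes} and Corollary~\ref{cor:trichotomy}.

The proof in \cite{KPR} starts from the Ellis semigroup of a flow of the automorphism group of the monster model. One passes to an Ellis group with its $\tau$-topology and then to a Hausdorff quotient, shows that the Lascar Galois group is a topological quotient of the resulting compact group, and transfers analytic sets to that group, where Baire category arguments apply. For countable theories, Krupi\'nski and Rzepecki \cite{KR20} gave a second proof, in which the group is Polish. Rzepecki \cite{Rz} put the method in an abstract setting, and Hrushovski \cite{Hr} obtained a compact cover of the Lascar group without dynamics, from automorphisms of the core of the theory. All the proofs of the general theorem known to us depend on constructing such a cover.

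We need neither a cover nor the Galois group. We define a measure directly on the space of types over a model, as a limit of counting measures on certain finite sets of the largest possible size. A pigeonhole argument then shows that the relation is type-definable as soon as it is closed on a single large rectangle (Theorem~\ref{thm:main}). If the relation is smooth, Lusin's theorem provides such a rectangle. If it is analytic with fewer than $2^{\aleph_0}$ classes, then some class has positive measure by Mycielski's theorem, and this provides one as well.

The ingredients have classical sources. Averaging over extremal finite sets, which are compared by a matching argument, is Maak's way of constructing invariant means \cite{Maa}; see \cite[Chapter 1]{MS} for the version giving Haar measure. The formulas we use for this are thick in the sense of \cite{Zi}. Our pigeonhole step is modeled on the Steinhaus--Weil theorem. That measure can be used to show that a subgroup with a countably separated coset space is closed goes back to Mackey \cite{Mac}; the proof in \cite{KPR} uses Miller's category version of this result \cite{Mi}. The idea of counting classes by a theorem of Mycielski is taken from \cite{KPR}, again with measure in place of category. What we add is the observation that the Haar measure construction can be carried out on types, where the automorphism group does not act, and that it retains enough invariance there.

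We do not reprove the results of \cite{KPR} on Ellis groups and on presenting Galois groups as quotients of compact groups, which are of independent interest. The corollaries in \cite{KPR} about Kim-Pillay types and subgroups of definable groups are deduced there from the statements proved here, with no further use of dynamics.

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:measure} contains the construction of the measure and the criterion for type-definability. Sections~\ref{sec:smooth} and~\ref{sec:classes} apply the criterion to smoothness and to the number of classes, and Section~\ref{sec:trichotomy} derives the trichotomy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measure and descriptive set theory}

A \emph{Stone space} is a compact, Hausdorff, zero-dimensional space. By a \emph{measure} on it we mean the completion of a regular Borel probability measure. Thus measurable sets can be approximated in measure from inside by closed sets, and closed sets from outside by clopen sets.

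The \emph{Souslin operation} takes a family $(R_s)_{s\in\omega^{<\omega}}$ of sets to
\[
\Souslin_s R_s:=\bigcup_{\eta\in\omega^\omega}\bigcap_{k\in\omega}R_{\eta\restr k}.
\]
A subset of a Stone space is \emph{analytic} if it has this form with all $R_s$ closed. In the metrizable case this is the usual notion, so it includes all Borel sets \cite[Theorem 25.7]{Ke}.

The four parts of the next fact can be found in \cite[Section 7.1]{Si}, \cite[Section 29]{Ke}, \cite[Section 7.2]{Fo} and \cite[Section 7.4]{Fo}, respectively.

\begin{fct}\label{fct:measure}
Let $Z$ be a Stone space.
\begin{enumerate}[nosep]
\item Every finitely additive probability on the clopen subsets of $Z$ extends uniquely to a measure.
\item Analytic subsets of $Z$ are measurable for every measure.
\item (Lusin) If $\lambda$ is a measure on $Z$, $f\colon Z\to 2^\omega$ is measurable and $\varepsilon>0$, then $f$ has a continuous restriction to some closed $K$ with $\lambda(K)>1-\varepsilon$.
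\item (Fubini) For each measure $\lambda$ on $Z$ there is a measure $\lambda^2$ on $Z^2$ such that $\lambda^2(W)=\int\lambda(\{v\mid (u,v)\in W\})\,d\lambda(u)$ for all closed $W\subseteq Z^2$.
\end{enumerate}
\end{fct}

\begin{fct}[Mycielski \cite{My}]\label{fct:mycielski}
Let $\nu$ be an atomless Borel probability measure on a compact, metrizable space $Z$, and let $N\subseteq Z^2$ be $(\nu\otimes\nu)$-null. Then there is $P\subseteq Z$ of cardinality $2^{\aleph_0}$ such that $(u,v)\notin N$ for all distinct $u,v\in P$.
\end{fct}

Mycielski works with Lebesgue measure; the form above follows by the isomorphism theorem for measures \cite[Theorem 17.41]{Ke}.

An equivalence relation on a Polish space is \emph{smooth} if its classes are the nonempty fibers of a Borel map to $2^\omega$. A closed equivalence relation on a compact, metrizable space is smooth, since the quotient is compact and metrizable.

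\subsection{Model theory}

We work in a monster model $\C$ of a complete theory $T$. Tuples may be infinite, but they are small, as are models and sets of parameters. \emph{Invariant} means invariant under $\aut(\C)$, while \emph{type-definable} and \emph{relatively definable} allow parameters. We use freely that projections of $A$-type-definable sets are $A$-type-definable, and that a type-definable set invariant under $\aut(\C/A)$ is $A$-type-definable.

Let $E$ be an invariant equivalence relation which is \emph{bounded}, i.e.\ has a small number of classes. We need only one fact about such relations; see \cite[Section 5.1]{Si}.

\begin{fct}\label{fct:model}
Two tuples in the domain of $E$ which have the same type over some model are $E$-related.
\end{fct}

Hence, for a model $M$, we can define an equivalence relation $E^M$ on types by
\[
\tp(a/M)\EM\tp(b/M)\iff a\Er b.
\]
Let $Y$ be type-definable and \emph{$E$-saturated}, i.e.\ a union of classes. By Fact~\ref{fct:model}, $Y$ is type-definable over $M$, so $Y_M:=\{\tp(a/M)\mid a\in Y\}$ is a Stone space. We give $Y/E=Y_M/E^M$ the quotient topology. A subset is closed exactly when its preimage in $Y$ is type-definable, so automorphisms preserving $Y$ induce homeomorphisms of $Y/E$. If $E\restr_Y$ is type-definable, then $E^M\restr_{Y_M}$ is closed, and so $Y/E$ is compact and Hausdorff.

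When $T$ and the tuples are countable, $E\restr_Y$ is called \emph{smooth} if $E^M\restr_{Y_M}$ is smooth for a countable model $M$. (The choice of $M$ is immaterial \cite{KR16}, and our proofs work for any choice.) By the above, type-definability implies smoothness.

We call $E$ \emph{analytic} if $E=\Souslin_s X_s$ for sets $X_s$ type-definable over a common small set. In the countable case this covers every $E$ for which $\{\tp(a,b)\mid a\Er b\}$ is Borel, or analytic in the usual sense.

\section{A measure on the space of types}\label{sec:measure}

In this section the language is arbitrary. We fix a type $p\in S(\emptyset)$, a bounded, invariant equivalence relation $E$ on $p(\C)$, a nonempty, type-definable, $E$-saturated set $Y\subseteq p(\C)$, and a model $M$. Both applications will come from the following criterion.

\begin{thm}\label{thm:main}
There is a measure $\lambda$ on $Y_M$ with the following property. If $K,L\subseteq Y_M$ are closed, $\lambda(K)+\lambda(L)>1$, and $E^M\cap(K\times L)$ is closed, then $E$ is type-definable on $p(\C)$.
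\end{thm}

Let $m$ enumerate $M$, and let $Q$ be the set of realizations of $\tp(m)$. For $a\models p$ and $n\in Q$, put
\[
t(a,n):=\{\varphi(x,m)\mid \C\models\varphi(a,n)\},
\]
where $\varphi$ ranges over formulas without parameters. This is the type of $a$ over $n$, moved to $M$: it equals $\tp(\sigma(a)/M)$ for any automorphism $\sigma$ with $\sigma(n)=m$. It depends only on $\tp(a,n)$, and does so continuously.

For $n,n'\in Q$, write $n\approx n'$ if $n$ and $n'$ have the same type over some member of $Q$. This relation is reflexive, symmetric and $\emptyset$-type-definable.

\begin{rem}\label{rem:transport}
If $a,b\models p$ and $n\approx n'$, then $a\Er b\iff t(a,n)\EM t(b,n')$.
\end{rem}

\begin{proof}
Take automorphisms $\sigma,\tau$ such that $\sigma(n)=m$, $\tau(n')=n$, and $\tau$ fixes a model pointwise. Then $t(a,n)=\tp(\sigma(a)/M)$ and $t(b,n')=\tp(\sigma\tau(b)/M)$. By invariance of $E$, these types are $E^M$-related if and only if $a\Er\tau(b)$. Finally, $\tau(b)\Er b$ by Fact~\ref{fct:model}.
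\end{proof}

\begin{lem}\label{lem:pigeonhole}
There is a measure $\lambda$ on $Y_M$ such that whenever $K,L\subseteq Y_M$ are closed, $\lambda(K)+\lambda(L)>1$, and $a\Er b$, there are $n\approx n'$ with $t(a,n)\in K$ and $t(b,n')\in L$.
\end{lem}

\begin{proof}
Let $\Theta$ be the set of symmetric formulas $\theta(y,y')$ without parameters which hold of all pairs $n\approx n'$. It is closed under conjunction and defines $\approx$ on $Q$. Call a subset of $Q$ \emph{$\theta$-free} if no two distinct elements of it satisfy $\theta$. Elements of $Q$ with the same type over $M$ satisfy $\theta$. By compactness, agreement on some finite set of formulas over $M$ already suffices for this. So for each $\theta\in\Theta$ there is a finite bound on the sizes of $\theta$-free sets.

For $a\models p$, put
\[
D(a):=\{n\in Q\mid t(a,n)\in Y_M\}.
\]
We have $\sigma[D(a)]=D(\sigma(a))$ for every automorphism $\sigma$. As $m\in D(a)$ for $a\in Y$, all the sets $D(a)$ are nonempty. Since $Y$ is $E$-saturated, Remark~\ref{rem:transport} with $n=n'$ shows that $a\Er b$ implies $D(a)=D(b)$.

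Fix $a_0\models p$. For $\theta\in\Theta$, choose a $\theta$-free set $F_\theta\subseteq D(a_0)$ of the largest possible size, and call this size $k_\theta$. For each $a\models p$, let $F_\theta(a)$ be the image of $F_\theta$ under some automorphism taking $a_0$ to $a$. Then $F_\theta(a)$ is a $\theta$-free subset of $D(a)$ of the largest possible size, and for $U\subseteq Y_M$ the number
\[
\lambda_\theta(U):=\frac{|\{n\in F_\theta(a)\mid t(a,n)\in U\}|}{k_\theta}
\]
does not depend on $a$. Take an ultrafilter $\mathcal U$ on $\Theta$ containing all the sets $\{\theta\mid\theta\vdash\theta_0\}$, $\theta_0\in\Theta$. By Fact~\ref{fct:measure}(1), there is a measure $\lambda$ on $Y_M$ with $\lambda(U)=\lim_{\mathcal U}\lambda_\theta(U)$ for all clopen $U\subseteq Y_M$.

Now let $K,L\subseteq Y_M$ be closed, let $a\Er b$, and suppose that there are no $n,n'$ as in the statement. By compactness, there are $\theta_0\in\Theta$ and clopen subsets $U\supseteq K$, $V\supseteq L$ of $Y_M$ such that no $n,n'\in Q$ satisfy
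\[
\theta_0(n,n'),\qquad t(a,n)\in U,\qquad t(b,n')\in V
\]
simultaneously. For $\theta\in\Theta$ implying $\theta_0$, consider
\[
A:=\{n\in F_\theta(a)\mid t(a,n)\in U\},\qquad B:=\{n'\in F_\theta(b)\mid t(b,n')\in V\}.
\]
No pair in $A\times B$ satisfies $\theta$. Since $\theta$ is reflexive on $Q$ and symmetric, $A$ and $B$ are disjoint and $A\cup B$ is $\theta$-free. But $A\cup B\subseteq D(a)=D(b)$, so $|A|+|B|\leq k_\theta$. In other words, $\lambda_\theta(U)+\lambda_\theta(V)\leq 1$. Passing to the limit, we get $\lambda(K)+\lambda(L)\leq\lambda(U)+\lambda(V)\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ from Lemma~\ref{lem:pigeonhole}, and let $K,L$ be as in the theorem. For $a,b\models p$ we have
\[
a\Er b\iff(\exists n,n'\in Q)\ \big(n\approx n'\ \text{ and }\ (t(a,n),t(b,n'))\in E^M\cap(K\times L)\big).
\]
Indeed, $(\Rightarrow)$ follows from Lemma~\ref{lem:pigeonhole} and Remark~\ref{rem:transport}, and $(\Leftarrow)$ from Remark~\ref{rem:transport}. As $E^M\cap(K\times L)$ is closed, the right-hand side describes a projection of a type-definable set.
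\end{proof}

\section{Application to smoothness in a countable language}\label{sec:smooth}

\begin{thm}\label{thm:smooth}
Let $T$ be countable. Let $E$ be a bounded, invariant equivalence relation on a $\emptyset$-type-definable set $X$ of countable tuples, and let $Y\subseteq X$ be type-definable and $E$-saturated. Suppose that $p\in S(\emptyset)$ is realized in $Y$ and that $E\restr_{Y\cap p(\C)}$ is smooth. Then $E\restr_{p(\C)}$ is type-definable, and hence so is $E\restr_{Y\cap p(\C)}$.
\end{thm}

The case $X=Y=p(\C)$ is the best known form of the result.

\begin{cor}
In a countable theory, a bounded, invariant equivalence relation on the realizations of a complete type over $\emptyset$ in countably many variables is smooth if and only if it is type-definable.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Replace $E$ by $E\restr_{p(\C)}$ and $Y$ by $Y\cap p(\C)$. Let $M$ be a countable model and $f\colon Y_M\to 2^\omega$ a Borel map witnessing smoothness. Take $\lambda$ from Theorem~\ref{thm:main}. By Lusin's theorem, $f\restr_K$ is continuous for some closed $K\subseteq Y_M$ with $\lambda(K)>1/2$. Then
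\[
E^M\cap(K\times K)=\{(u,v)\in K\times K\mid f(u)=f(v)\}
\]
is closed, and Theorem~\ref{thm:main} applies with $L=K$.
\end{proof}

\begin{rem}
The proof uses neither countability nor the full strength of Borelness. In any language, $E\restr_{p(\C)}$ is type-definable whenever the classes of $E^M$ in $(Y\cap p(\C))_M$ are the nonempty fibers of a $\lambda$-measurable map to $2^\omega$.
\end{rem}

\section{Application to the number of classes in an arbitrary language}\label{sec:classes}

We now drop all countability assumptions.

\begin{thm}\label{thm:classes}
Let $p\in S(\emptyset)$, and let $E$ be a bounded, invariant, analytic equivalence relation on an invariant set containing $p(\C)$. Let $Y\subseteq p(\C)$ be nonempty, type-definable and $E$-saturated, and assume that $|Y/E|<2^{\aleph_0}$. Then:
\begin{enumerate}[label=(\Roman*),nosep]
\item $E\restr_{p(\C)}$ is type-definable;
\item if the setwise stabilizer of $Y$ in $\aut(\C)$ is transitive on $Y/E$, then $Y/E$ is finite and $E\restr_Y$ is relatively definable.
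\end{enumerate}
\end{thm}

Since $Y_M$ need not be metrizable, we first put Mycielski's theorem in a suitable form.

\begin{lem}\label{lem:mycielski}
Let $\lambda$ be a measure on a Stone space $Z$, and let $R$ be an analytic equivalence relation on $Z$ whose classes are all null. Then $|Z/R|\geq 2^{\aleph_0}$.
\end{lem}

\begin{proof}
Write $R=\Souslin_s R_s$ with $R_s\subseteq Z^2$ closed. The set $R$ is $\lambda^2$-measurable, and its closed subsets are null by Fubini's theorem, so $R$ is null. For each $s$, choose a countable intersection of clopen sets $R'_s\supseteq R_s$ with $\lambda^2(R'_s\setminus R_s)=0$. Then $R':=\Souslin_s R'_s$ is null as well, because
\[
R\subseteq R'\subseteq R\cup\bigcup_s(R'_s\setminus R_s).
\]

Each clopen subset of $Z^2$ is a finite union of clopen rectangles. Let $(U_i)_{i\in\omega}$ list the sides of the rectangles used in forming the sets $R'_s$. The characteristic functions of the $U_i$ give a continuous map $\pi$ from $Z$ onto a closed set $Z_0\subseteq 2^\omega$. Each $R'_s$ is the preimage under $\pi\times\pi$ of a closed subset of $Z_0^2$, so $R'$ is the preimage of an analytic set $N\subseteq Z_0^2$.

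Let $\nu$ be the image of $\lambda$ under $\pi$. The image of $\lambda^2$ under $\pi\times\pi$ is $\nu\otimes\nu$, as the two agree on clopen rectangles. Hence $N$, being measurable, is $(\nu\otimes\nu)$-null. It contains the diagonal, so $\nu$ is atomless. Take $P\subseteq Z_0$ from Fact~\ref{fct:mycielski}, and pick a $\pi$-preimage of each of its points. These $2^{\aleph_0}$ elements of $Z$ lie in distinct $R$-classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
(I) We may replace $E$ by $E\restr_{p(\C)}$. Choose a model $M$ such that $E\restr_Y=\Souslin_s X_s$ for $M$-type-definable sets $X_s\subseteq Y^2$. Taking finite intersections, we can arrange that $X_s\supseteq X_{s'}$ whenever $s'$ extends $s$. The sets
\[
R_s:=\{(\tp(a/M),\tp(b/M))\mid(a,b)\in X_s\}
\]
are closed. If $\eta\in\omega^\omega$ and $(u,v)\in\bigcap_k R_{\eta\restr k}$, then by compactness there are $a\models u$ and $b\models v$ with $(a,b)\in\bigcap_k X_{\eta\restr k}$. It follows that $E^M\restr_{Y_M}=\Souslin_s R_s$. So this relation is analytic, and so are its classes.

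Take $\lambda$ from Theorem~\ref{thm:main}. The classes are measurable, and by Lemma~\ref{lem:mycielski} one of them, say $C$, has positive measure. Choose a closed $K\subseteq C$ with $\lambda(K)>0$. Then choose closed sets $L_0\subseteq C$ and $L_1\subseteq Y_M\setminus C$ such that $L:=L_0\cup L_1$ has measure greater than $1-\lambda(K)$. The set $E^M\cap(K\times L)=K\times L_0$ is closed, so $E$ is type-definable by Theorem~\ref{thm:main}.

(II) By (I), the space $Y/E$ is compact and Hausdorff. If it had no isolated points, we could split every nonempty open set into two nonempty open subsets with disjoint closures, and the resulting binary tree would give $2^{\aleph_0}$ points. So some point is isolated. By transitivity all points are, and therefore $Y/E$ is finite. Thus $Y_M$ is partitioned into finitely many clopen $E^M$-classes. If these are given by formulas $\varphi_1(x),\dots,\varphi_k(x)$, then $\bigvee_i(\varphi_i(x)\wedge\varphi_i(x'))$ defines $E$ on $Y$.
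\end{proof}

\section{The trichotomy}\label{sec:trichotomy}

It remains to combine the two theorems. The transitivity assumption below holds, for example, when $Y=p(\C)$.

\begin{cor}\label{cor:trichotomy}
Let $T$ be countable, and let $p\in S(\emptyset)$ be a type in countably many variables. Let $E$ be a bounded, invariant, analytic (e.g.\ Borel) equivalence relation on an invariant set containing $p(\C)$. Let $Y\subseteq p(\C)$ be nonempty, type-definable and $E$-saturated, with setwise stabilizer transitive on $Y/E$. Then $E\restr_Y$ falls under exactly one of the following cases:
\begin{enumerate}[nosep]
\item it is relatively definable and smooth, and $Y/E$ is finite;
\item it is type-definable and smooth but not relatively definable, and $|Y/E|=2^{\aleph_0}$;
\item it is neither type-definable nor smooth, and $|Y/E|=2^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
A relatively definable relation on $Y$ is type-definable, so the cases exclude one another. If $E\restr_Y$ is relatively definable, then it is smooth. Moreover, the complement in $Y$ of each class is type-definable, so the compact space $Y/E$ is discrete, hence finite. This is case (1).

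Otherwise, $|Y/E|\geq 2^{\aleph_0}$ by Theorem~\ref{thm:classes}(II), and equality holds because $|Y_M|\leq 2^{\aleph_0}$ for countable $M$. By Theorem~\ref{thm:smooth} applied to $X=p(\C)$, the relation $E\restr_Y$ is smooth if and only if it is type-definable. So we are in case (2) or case (3).
\end{proof}

\end{document}
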